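\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{Transmission through bends and junctions \\ of valley Hall interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Zz}{{\cal Z}}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\step}[1]{\vspace{.2cm}\noindent{\bf #1}}

\begin{document}

\maketitle

\begin{abstract}
Consider a two-dimensional periodic medium with two Dirac points (such as a honeycomb Schr\"odinger operator or a photonic crystal) in which a term of size $\delta$ opens a gap. It is proved that a wave guided by a domain wall passes bends almost without reflection. Averaged over the gap, the reflection amplitude is $\Oo(\delta^2)$ for a sharp corner between zigzag walls, $\Oo(\delta^2\ell)$ for an arbitrary piece of wall of length $\ell\geq 1$, and smaller than any power of $\delta$ for slowly varying walls. The Chern numbers of the medium vanish. The protection comes from the lattice translations along the wall, which act on the states in the gap like an approximately conserved spin.
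\end{abstract}

\section{Summary and discussion}

A honeycomb medium has two Dirac points, called the valleys. Breaking the inversion symmetry opens a gap. A wall between two domains in which it is broken with opposite signs guides waves, forward in one valley and backward in the other \cite{MBM,SSZ}. These valley Hall waveguides need no magnetic field and are widely used in photonics and acoustics \cite{MS,Lu,Sha}. Their best known property is that they transmit through sharp bends with hardly any reflection. The usual topological invariants do not explain this. Both domains have Chern number zero, so the bulk-edge correspondence for curved interfaces \cite{DZ} gives no information, and strong backscattering is indeed seen in long disordered samples \cite{Ros}. The accepted explanation is that a bend scatters little between the valleys. This is not obvious, because a corner varies on the scale of the lattice. The problem solved here is to prove it for the underlying wave equation.

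\vspace{.2cm}

Straight walls are well understood. Their modes were constructed by Fefferman, Lee-Thorp and Weinstein \cite{FLW1}, for photonic operators in \cite{LWZ}, and for discontinuous interfaces in \cite{LLQZ}. Drouot and Weinstein \cite{DW} described the spectrum of slowly varying straight walls in all rational directions. Curved walls and junctions have been studied for effective Dirac operators \cite{BBD,BCMQ}, in which the two valleys are decoupled from the outset. Closest to the present work is a recent preprint of Ammari and Qiu \cite{AQ} on a sharp bend by $2\pi/3$, where the interface modes are shown to persist outside a finite set of frequencies. To the author's knowledge, no bound on the reflection coefficient of a bend in a medium with two valleys has been obtained. Informally, the main result is the following.

\vspace{.2cm}

\noindent {\bf Theorem} {\it Let a small gap of size $\delta$ be opened at two Dirac points, and let two straight walls of zigzag type be joined in an arbitrary manner. Then there is an incoming mode whose reflection amplitude, averaged over the gap, is at most $C\delta^2\Ll$. Here $\Ll$ counts the corners of the wall and the unit cells in which it is not periodic in a direction of zigzag type.}

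\vspace{.2cm}

The modes have width of order $\delta^{-1}$, while the bound is small up to $\Ll\sim\delta^{-2}$. It therefore covers walls much longer than a mode is wide, with no assumption on curvature or smoothness. The precise statement in Section~\ref{sec-scat} also treats junctions of several walls, and gives a bound smaller than any power of $\delta$ for slowly varying walls.

\vspace{.2cm}

The method is taken from Schulz-Baldes' proof that spin edge currents persist in quantum spin Hall systems \cite{SB}. If the spin $s^z$ is conserved, each spin sector is a Hall system with its own Chern number \cite{Pro} and a quantized edge current. If it is not, the deviation is controlled by the commutator $[H,s^z]$. Three things have to be added in order to use this idea here. First, there is no spin. Its role is played by a function of the lattice translation along the wall, and this function has to be changed whenever the wall turns. (Valley operators built from lattice hoppings are used numerically, see \cite{RL}.) Second, the commutator with this operator is not small compared with the gap. It becomes small only after restriction to the states in the gap, whose density is shown to be $\Oo(\delta^2)$ for every shape of the wall. Third, as stressed in \cite{SB}, a spin current may be carried by localized states and then transports nothing. For this reason the commutator is estimated in trace norm, which controls the scattering matrix itself.

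\vspace{.2cm}

The limits of the result are as follows. The gap has to be small, and the two ends of the wall have to be periodic and not of armchair type; in between, all directions are allowed. The bound is an average over energies, so narrow resonances with strong reflection are not excluded. A formal first order computation for a defect in a single cell gives an amplitude of order $\delta^2$. The exponent is thus presumably optimal, but no lower bound is proved.

\section{Models and hypotheses}

Let us choose linear coordinates in which the lattice of periods is $\ZM^2$, and work on $\Hh=L^2(\RM^2)$. Set $D\psi=(\psi,\partial_1\psi,\partial_2\psi)$ and $T_n\psi=\psi(\cdot+n)$ for $n\in\ZM^2$. A bounded measurable function $M$ with values in the Hermitian $3\times 3$ matrices defines a form $\langle D\phi|MD\psi\rangle$ on the first Sobolev space, denoted by $D^*MD$. If the lower right $2\times 2$ block of $M$ is uniformly positive, then $M$ is called elliptic and $D^*MD$ also denotes the associated self-adjoint operator. Identities between such expressions are meant in the sense of forms. The periodic medium is given by two real $\ZM^2$-periodic functions $M_0$ and $M_1$, the first of them elliptic:
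$$
H_0\;=\;D^*M_0D\;,\qquad W\;=\;D^*M_1D\;,\qquad H_\pm\;=\;H_0\pm\delta\, W\;.
$$
This includes the operators $-\nabla\cdot a\nabla+V$ with discontinuous $a$ and $V$. For $k$ in the Brillouin torus $\TM^2$, the Bloch operators $H_0(k)$ and $W(k)$ act on periodic functions and are obtained by replacing $D$ with $D_k=e^{-\imath k\cdot x}De^{\imath k\cdot x}$. A smooth function $q(k)=\sum_n q_ne^{\imath k\cdot n}$ is identified with the operator $\sum_nq_nT_n$, which commutes with $D$ and $H_0$. Energies are measured from the Dirac point.

\vspace{.2cm}

\noindent {\bf Valley hypothesis:} {\it There is a point $K\neq -K$ in $\TM^2$ such that $H_0(k)$ is invertible for $k\neq\pm K$. The kernel of $H_0(K)$ is two-dimensional. In a suitable orthonormal basis of it, the compressions of $\xi\cdot\nabla H_0(K)$ and $W(K)$ are $\lambda_1(\xi)\sigma_1+\lambda_2(\xi)\sigma_2$ and $m\sigma_3$. Here $\sigma_i$ are the Pauli matrices, $(\lambda_1,\lambda_2)$ is an invertible linear map of $\RM^2$, and $m>0$.}

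\vspace{.2cm}

This is the usual setting of the valley Hall effect. Honeycomb symmetry generically produces such cones \cite{FW,LWZ}, and a generic odd $W$ has the required form \cite{FLW1}. Invertibility away from $\pm K$ is the no-fold condition, which is needed to have a true gap. It holds, for instance, for honeycomb Schr\"odinger operators with deep potential wells \cite{FLW2}.

\vspace{.2cm}

Let us collect some consequences. For $k$ near $\pm K$ and $|t|\leq 1$, the two eigenvalues of $H_0(k)+t\delta W(k)$ closest to zero are isolated from the others. By analytic perturbation theory \cite{Kat} and complex conjugation, the operator acts on their spectral subspace, in a smooth orthonormal frame, as
\begin{equation}
\label{eq-eff}
\tau\,\lambda_1(\xi)\,\sigma_1+\lambda_2(\xi)\,\sigma_2+t\,\delta\, m\,\sigma_3+\Oo(|\xi|^2+\delta^2)\;,
\qquad k=\tau K+\xi\;,\quad \tau=\pm\;.
\end{equation}
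Hence $H_\pm$ have no spectrum in $\{|E|<m\delta-C\delta^2\}$. Fix $\gamma<1$, as close to $1$ as desired, and set
$$
I\;=\;(-\gamma m\delta,\gamma m\delta)\;.
$$
Let $d(k)$ be the distance from $k$ to $\{K,-K\}$. Then \eqref{eq-eff} gives $\|H_0(k)^{-1}\|\leq C/d(k)$. Ellipticity implies $\|DA^{-1}D^*\|\leq C(1+\|A^{-1}\|)$ for all invertible operators $A$ of the above type. Differentiating the inverse therefore shows
\begin{equation}
\label{eq-symbol}
\bigl\|\partial_k^\alpha\bigl(D_kH_0(k)^{-1}D_k^*\bigr)\bigr\|\;\leq\;C_\alpha\,d(k)^{-1-|\alpha|}\;.
\end{equation}

A primitive vector $v\in\ZM^2$ is of {\it zigzag type} if $K\cdot v\notin\pi\ZM$, so that $T_v$ distinguishes the valleys. On the honeycomb lattice this excludes only the directions of armchair type \cite{DW}. Fix a finite set $\Zz$ of vectors of zigzag type. Let $v_1,\ldots,v_J\in\Zz$ be distinct and ordered counterclockwise, with $J\geq 2$ even. The bisectors between consecutive rays $\RM_+v_j$ divide the plane into half-open sectors $\Sigma_j\ni v_j$. The operator of interest and its straight {\it leads} are
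$$
H\;=\;H_0+\delta\,D^*BD\;,\qquad H_j\;=\;H_0+\delta\,D^*B_jD\;,\qquad j=1,\ldots,J\;,
$$
where $B$ and $B_j$ are measurable Hermitian matrix functions bounded by a constant $b$.

\vspace{.2cm}

\noindent {\bf Junction hypothesis:} {\it There are $R\geq 1$ and alternating signs $\epsilon_j$ with the following properties. Each $B_j$ is invariant under translation by $v_j$, and $B_j(x)=\pm\epsilon_jM_1(x)$ for $\pm\, v_j\wedge x>R$. Moreover, $B(x)=B_j(x)$ for $x\in\Sigma_j$ with $|x|>R$.}

\vspace{.2cm}

A bend is the case $J=2$. Inside the disc of radius $R$, the function $B$ is arbitrary. Throughout, $\delta\leq\delta_0$. The constants $\delta_0$, $c$ and $C$ depend only on $M_0$, $M_1$, $\gamma$, $b$ and $\Zz$, and in particular not on $R$. Finally, $P$ and $P_j$ denote the spectral projections of $H$ and $H_j$ on $I$.

\section{Valley Chern numbers}
\label{sec-chern}

The lead $H_j$ commutes with $T_{v_j}$. Let $H_j(\mu)$ be its fibre on which $T_{v_j}=e^{\imath\mu}$. The essential spectrum of $H_j(\mu)$ is contained in the spectra of $H_\pm$, so the spectrum near $I$ consists of analytic eigenvalue branches $E_n(\mu)$ \cite{Kat}. For all but finitely many $E\in I$, the equation $E_n(\mu)=E$ has finitely many solutions $(n,\mu)$, all with $E_n'(\mu)\neq 0$. These are the {\it channels} at energy $E$. A channel is outgoing if $E_n'(\mu)>0$ and incoming otherwise. Let $\Kk_j^+$ and $\Kk_j^-$ be the subspaces of $P_j\Hh$ built from the outgoing and the incoming channels. Their sum is the absolutely continuous subspace of $H_j$ in $P_j\Hh$.

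\vspace{.2cm}

By \eqref{eq-symbol} and a Neumann series, $H_j(\mu)$ has no spectrum in $I$ unless $\mu$ is within $C\delta$ of one of the two distinct points $\pm K\cdot v_j$ of the circle. Every channel thus belongs to a valley $\tau=\pm$. Let $n^+_{j,\tau}(E)$ and $n^-_{j,\tau}(E)$ be the numbers of outgoing and incoming channels of lead $j$ in valley $\tau$. The next statement replaces the quantization of the edge current in a spin sector. It is familiar in physics \cite{MBM,ZMM}, and for slowly varying walls it follows from \cite{DW}. A proof for arbitrary wall profiles is included.

\vspace{.2cm}

\noindent {\bf Proposition} {\it There is a sign $\nu$, depending only on $H_0$ and $W$, such that for all but finitely many $E\in I$}
\begin{equation}
\label{eq-count}
n^+_{j,\tau}(E)-n^-_{j,\tau}(E)\;=\;\nu\,\tau\,\epsilon_j\;.
\end{equation}

\noindent {\bf Proof.} The following form of the bulk-edge correspondence will be used \cite{Hat,KRS,Bra}. Let $h(\mu,\mu')$ be a continuous function on the two-torus with values in the invertible Hermitian matrices of some finite size, and let $\widehat h(\mu)$ be the Toeplitz operator with symbol $h(\mu,\cdot)$. Then the spectral flow of the loop $\widehat h$ through zero is, up to a universal sign, the Chern number of the negative spectral bundle of $h$. The other half-line gives the opposite sign.

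Choose a smooth function $a$ from the circle to $[0,1]$ which equals $1$ near $\tau K\cdot v_j$ and $0$ near $-\tau K\cdot v_j$. Set
$$
H'(\mu)\;=\;a(\mu)\,H_j(\mu)+(1-a(\mu))\,H_+(\mu)\;.
$$
This loop agrees with $H_j(\mu)$ near $\tau K\cdot v_j$ and has no spectrum in $I$ elsewhere. Its spectral flow through $E$ is therefore the left side of \eqref{eq-count}. Far from the wall, $H'$ is periodic with Bloch operators $H_0(k)+t\delta W(k)$, where $t=1$ on one side and $t=1-2a(k\cdot v_j)$ on the other. Both families have a gap containing $I$.

Complete $v_j$ to a positively oriented basis of $\ZM^2$, so that the fibres act on $\ell^2(\ZM)\otimes L^2(\mbox{cell})$. For large $E_0$, consider the resolvent $(H'(\mu)+E_0)^{-1}$. By the geometric resolvent identity and local compactness (Rellich's theorem and Caccioppoli's inequality), it differs by a continuous loop of compact operators from a direct sum of two Toeplitz operators. Their symbols are the resolvents of the two Bloch families. These symbols are continuous and compact, hence uniform limits of their compressions to finite dimensional subspaces of $L^2(\mbox{cell})$. Spectral flow and Chern numbers are stable under these changes. So the spectral flow is, up to a universal sign, $\epsilon_j$ times the difference of the Chern numbers of the two Fermi bundles.

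Now interpolate linearly between the two values of $t$. The gap at zero stays open outside a small fixed disc $|\xi|\leq r$ around $\tau K$. The difference of the Chern numbers thus equals the Chern number of the Fermi bundle over the boundary of the cylinder $\{|\xi|\leq r,\,|t|\leq 1\}$. The bands below the two in \eqref{eq-eff} form a bundle over the solid cylinder and contribute nothing. On the boundary, the linear part of \eqref{eq-eff} has eigenvalues of modulus at least $c(|\xi|+\delta)$, so the error term can be deformed away. What remains is the degree of the linear map $(\xi,t)\mapsto(\tau\lambda_1(\xi),\lambda_2(\xi),t\delta m)$, as for any conical crossing \cite{Bel}. It is $\tau$ times a fixed sign. \hfill $\Box$

\section{Scattering at a junction}
\label{sec-scat}

Set $\Kk^\pm=\oplus_j\Kk_j^\pm$ and let $\Hh_I$ be the absolutely continuous subspace of $H$ in $P\Hh$. The wave operators $\Omega^\pm:\Kk^\pm\to\Hh_I$ are
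$$
\Omega^\pm(\psi_1,\ldots,\psi_J)\;=\;\lim_{t\to\pm\infty}\;e^{\imath tH}\sum_je^{-\imath tH_j}\psi_j\;.
$$
It is part of the theorem that they exist and are unitary. The scattering operator $\Ss=(\Omega^+)^*\Omega^-$ then decomposes into unitary matrices $\Ss(E)$ from the incoming to the outgoing channels. Let $s$ be the operator on $\Kk^\pm$ which multiplies each channel by its valley $\tau$. Then
$$
\rho(E)\;=\;\tfrac12\,\|s\,\Ss(E)-\Ss(E)\,s\|
$$
is the norm of the part of $\Ss(E)$ that changes the valley.

\vspace{.2cm}

It remains to measure how irregular a junction is. For $y\in\ZM^2$ let $\chi_y$ be the indicator function of the cell $y+[0,1)^2$, and set
$$
\omega_v(y)\;=\;\bigl\|\chi_y\,(B(\cdot+v)-B)\bigr\|_\infty\;,\qquad \omega\;=\;\omega_{(1,0)}+\omega_{(0,1)}\;.
$$
Note that $\omega$ vanishes inside the periodic domains, and $\omega_v$ also vanishes on straight walls in the direction $v$. A {\it direction field} is a map $y\in\ZM^2\mapsto v(y)\in\Zz$ with $v(y)=v_j$ for all but finitely many $y\in\Sigma_j$. Let $\Delta$ be the set of cells touching a cell on which the field has a different value, and define
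$$
\Ll\;=\;\sum_{y\in\ZM^2}\Bigl(\omega_{v(y)}(y)+\frac{\omega(y)}{(1+\dist(y,\Delta))^{6}}\Bigr)\;.
$$
This sum is finite by the Junction hypothesis.

\vspace{.2cm}

\noindent {\bf Theorem} {\it Suppose that the {\rm Valley hypothesis} and the {\rm Junction hypothesis} hold, and that $\delta\leq\delta_0$.

\vspace{.1cm}

\noindent {\rm (i)} The wave operators exist and are unitary. For almost every $E\in I$ and every $j$, there is a unit vector in the incoming channels of lead $j$ which is reflected into lead $j$ with probability at most $\rho(E)^2$.

\vspace{.1cm}

\noindent {\rm (ii)} For every direction field,
$$
\frac{1}{|I|}\int_IdE\;\rho(E)\;\leq\;C\,\delta^2\,\Ll\;.
$$
{\rm (iii)} Let $B=\kappa M_1$ with a smooth function $\kappa$ satisfying $|\partial^\alpha\kappa|\leq b_\alpha\delta^{|\alpha|}$ for all $\alpha$. Then for every $n$ there is a constant $C_n$, depending also on the $b_\alpha$, such that}
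$$
\frac{1}{|I|}\int_IdE\;\rho(E)\;\leq\;C_n\,\delta^n\,R^2\;.
$$

For a bend, (i) implies that the Landauer conductance is at least $1-\rho(E)^2$ in natural units. If the leads carry one mode in each direction, the reflection probability of that mode is at most $\rho(E)^2$. By (ii) and Markov's inequality, $\rho(E)^2\leq(C\delta^2\Ll/\varepsilon)^2$ outside a fraction $\varepsilon$ of the energies in $I$. For a crossing of two such single mode walls, \eqref{eq-count} shows that the probability of going straight on is also at most $\rho(E)^2$. This selection rule is known in physics \cite{Qia}.

\vspace{.2cm}

Let us evaluate $\Ll$ for sharp walls, for which $B=\pm M_1$ on the two sides of a curve. Suppose first that the curve consists of two rays in the directions $v_1$ and $v_2$, joined by any arc of length $\ell$ through the origin. Take $v(y)=v_j$ on $\Sigma_j$. Then $\omega$ is supported on the cells near the curve. Beyond a distance $C(1+\ell)$ from the origin, one has $\omega_{v(y)}(y)=0$ and $\dist(y,\Delta)\geq c|y|$ on these cells. Hence $\Ll\leq C(1+\ell)$.

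Suppose next that the curve is a fixed simple polygonal line with sides in directions from $\Zz$, dilated by any factor larger than $1$. On a thin rhombus around each finite side, and on a thin cone around each infinite side, let $v(y)$ be the direction of that side. Along the wall, $\dist(y,\Delta)$ then grows linearly with the distance to the nearest corner. So $\Ll$ is bounded independently of the factor. This covers the $Z$-shaped and $\Omega$-shaped zigzag waveguides, for which the reflection probability is thus $\Oo(\delta^4)$ at most energies. In both cases, changing $B$ on $n$ cells increases $\Ll$ by at most $Cn$.

\section{Proof}

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace norm and the Hilbert-Schmidt norm. To an operator $A$ is associated the function $N[A](x)=\|\chi_xA\|_2$ on $\ZM^2$. If $G$ is a periodic operator, its kernel is the function $g(x)=\|\chi_xG\chi_0\|$. Then
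\begin{equation}
\label{eq-rules}
\|A^*A'\|_1\;\leq\;\sum_xN[A](x)\,N[A'](x)\;,\qquad N[GA]\;\leq\;g*N[A]\;.
\end{equation}
Up to conjugation of the Bloch symbol by $e^{\imath k\cdot x}$ on one cell, which is smooth in $k$, the blocks $\chi_xG\chi_0$ are the Fourier coefficients of that symbol. Bounds on its derivatives therefore give decay of $g$ by integration by parts. Next, if $u$, $f$ and $h$ are non-negative, $u$ is bounded and $\sum_xh(x)<1$, then iteration shows
\begin{equation}
\label{eq-iter}
u\;\leq\;f+h*u\qquad\Longrightarrow\qquad u\;\leq\;\sum_{n\geq 0}h^{*n}*f\;.
\end{equation}
Finally, for a bounded real Lipschitz function $\theta$, the Leibniz rule gives
\begin{equation}
\label{eq-leib}
[H,\theta]\;=\;D^*Y_\theta D\;,\qquad |Y_\theta(x)|\leq C\,|\nabla\theta(x)|\;,
\end{equation}
with a matrix function $Y_\theta$ depending linearly on $\nabla\theta$. The same holds for $H_\pm$ and $H_j$.

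\step{Step 1: the density of states in the gap.} The aim is the bound
\begin{equation}
\label{eq-dos}
N[DP](x)\;\leq\;C\,\delta\;,\qquad x\in\ZM^2\;.
\end{equation}
Near $\pm K$, let $\Pi(k)$ be the spectral projection of $H_0(k)$ on its two eigenvalues closest to zero. Let $\varphi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\eta>0$ define periodic operators by
$$
F(k)\;=\;\varphi(d(k)/\eta)\,\Pi(k)\;,\qquad G(k)\;=\;H_0(k)^{-1}(1-F(k))\;,
$$
so that $1=F+GH_0$. The reduced resolvent $H_0(k)^{-1}(1-\Pi(k))$ is smooth near $\pm K$. Thus, by \eqref{eq-symbol}, the derivatives of order $n$ of the symbol of $DGD^*$ are bounded by $C_n(\eta+d(k))^{-1-n}$. Split this symbol smoothly into pieces on which $\eta+d(k)$ is of order $r=2^i\eta$, with $i\geq 0$. The kernel of such a piece is at most $Cr(1+r|x|)^{-4}$. Summing over $x$ and then over $i$ shows that the kernel $g$ of $DGD^*$ satisfies
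\begin{equation}
\label{eq-G}
\sum_x(1+\eta|x|)\,g(x)\;\leq\;C/\eta\;.
\end{equation}
The symbol of $DF$ is supported in two discs of radius $2\eta$, and each of its derivatives has bounded rank. Hence
\begin{equation}
\label{eq-F}
\|\chi_xDF\chi_y\|_2\;\leq\;C\,\eta^2\,(1+\eta|x-y|)^{-4}\;,\qquad \|\chi_xDF\|_2\;\leq\;C\,\eta\;.
\end{equation}

Let $e$ be the matrix ${\rm diag}(1,0,0)$, so that $D^*eD=1$. Then
\begin{equation}
\label{eq-Z}
H_0P\;=\;D^*Z\;,\qquad Z\;=\;e\,DP\,(HP)-\delta\,B\,DP\;.
\end{equation}
As $\|HP\|\leq m\delta$, one has $N[Z]\leq C\delta\, N[DP]$. Now $DP=DFP+(DGD^*)Z$, and so
$$
N[DP]\;\leq\;N[DFP]+C\delta\;g*N[DP]\;.
$$
Choose $\eta$ to be a sufficiently large fixed multiple of $\delta$. By \eqref{eq-G}, the function $h=C\delta g$ then satisfies $\sum_x(1+\eta|x|)h(x)\leq\frac12$. The weight is submultiplicative, so \eqref{eq-iter} gives
\begin{equation}
\label{eq-boot}
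N[DP]\;\leq\;h'*N[DFP]\;,\qquad \sum_x(1+\eta|x|)\,h'(x)\;\leq\;2\;.
\end{equation}
Together with \eqref{eq-F}, this proves \eqref{eq-dos}. To use \eqref{eq-iter}, one needs to know that $N[DP]$ is bounded. To ensure this, first run the argument with $\|\cdot\|_2$ replaced by the $\ell^2$-norm of the $n$ largest singular values. This is a symmetric norm, it is finite on the bounded operator $DP$, and no constant depends on $n$. Then let $n\to\infty$.

\step{Step 2: confinement to the walls.} In this step and the next, $\delta$ and $H$ are fixed, and $C'$ denotes constants that may depend on them. Let $\Gamma$ be a closed neighbourhood of bounded width of the rays $\RM_+v_j$, such that $B=M_1$ or $B=-M_1$ on each component of its complement. Let $\theta$ be equal to $\min\{\dist(\cdot,\Gamma),n\}$ on the components of the first kind, and zero elsewhere. Then $\theta H=\theta H_+$, and by \eqref{eq-leib}
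$$
\theta P\;=\;H_+^{-1}\,\theta P\,(HP)+H_+^{-1}D^*Y_\theta\, DP\;.
$$
Since $\|H_+^{-1}\|\,\|HP\|\leq\frac{1+\gamma}{2}<1$, it follows that $\|\theta P\|\leq C'$ uniformly in $n$. The other components are treated with $H_-$. Hence $\|\chi_yP\|\leq C'(1+\dist(y,\Gamma))^{-1}$. The kernels in \eqref{eq-F} and \eqref{eq-boot} have finite first moments, so that
$$
N[DP](x)\;\leq\;C'\,(1+\dist(x,\Gamma))^{-1}\;.
$$
The same holds for $P_j$, with $\Gamma$ replaced by a strip around $\RM v_j$. Let $\chi$ be the indicator function of a neighbourhood of bounded width of the boundary of $\Sigma_j$. On its support, the distances to $\Gamma$ and to this strip grow linearly. Consequently $\chi DP$ and $\chi DP_j$ are Hilbert-Schmidt.

\step{Step 3: proof of (i).} Let $\vartheta_j$ be the convolution of the indicator function of $\Sigma_j$ with a fixed compactly supported mollifier, so that $\sum_j\vartheta_j=1$. By \eqref{eq-leib} and the Junction hypothesis,
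$$
H\vartheta_j-\vartheta_jH_j\;=\;D^*\chi\, Y\chi\, D
$$
with $Y$ bounded and $\chi$ as in Step 2. Thus $P(H\vartheta_j-\vartheta_jH_j)P_j$ is trace class. Pearson's theorem \cite[Theorem XI.7]{RS} states that, if $A$ and $A'$ are self-adjoint, $X$ is bounded and $AX-XA'$ is trace class, then $e^{\imath tA}Xe^{-\imath tA'}$ converges strongly on the absolutely continuous subspace of $A'$ as $t\to\pm\infty$. It applies to $X=P\vartheta_jP_j$ and to its adjoint.

The projection on the left of $X$ can be dropped in these limits. Indeed, the operator $(f(H)\vartheta_j-\vartheta_jf(H_j))P_j$ is compact if $f$ is a resolvent, by the resolvent identity and Step 2. By density it is compact for all $f\in C_0(\RM)$. So $(1-P)\vartheta_jf(H_j)$ is compact for $f\in C_c(I)$, and compact operators vanish asymptotically on absolutely continuous states. The same is true with $H$ and $H_j$ exchanged. Hence the strong limits of
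\begin{equation}
\label{eq-limits}
e^{\imath tH}\vartheta_je^{-\imath tH_j}\quad\mbox{on }\Kk_j^+\oplus\Kk_j^-\;,\qquad\qquad e^{\imath tH_j}\vartheta_je^{-\imath tH}\quad\mbox{on }\Hh_I
\end{equation}
exist. By the intertwining property, they map these two spaces into each other.

Let $\psi\in\Kk_j^\pm$. By non-stationary phase for smooth packets in one branch, and by density, $e^{-\imath tH_j}\psi$ escapes to infinity inside any given cone around $v_j$ as $t\to\pm\infty$. As $t\to\mp\infty$, it escapes along $-v_j$, which is not in the closure of $\Sigma_j$. So the first limit in \eqref{eq-limits} shows that $\Omega^\pm$ exists. It is isometric because the cones of different leads can be taken disjoint.

For $\psi\in\Hh_I$, let $\psi_j$ be the second limit in \eqref{eq-limits} applied to $\psi$, for $t\to\pm\infty$. Since $(1-\vartheta_j)\vartheta_jP$ is compact, $(1-\vartheta_j)e^{-\imath tH_j}\psi_j\to 0$, and this forces $\psi_j\in\Kk_j^\pm$. Summing over $j$ gives $\psi=\Omega^\pm(\psi_1,\ldots,\psi_J)$. Thus $\Omega^\pm$ is unitary.

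The rest is a dimension count, as for the perfectly conducting channel of \cite{WTS}. Given $j$, choose by \eqref{eq-count} the valley $\tau$ with $n^-_{j,\tau}=n^+_{j,\tau}+1$. The block of $\Ss(E)$ from the incoming to the outgoing channels of lead $j$ in this valley has a kernel. A unit vector in the kernel can return into lead $j$ only in the valley $-\tau$. Its reflected part therefore has norm at most $\rho(E)$.

\step{Step 4: the valley operator.} For each $v\in\Zz$, fix a smooth function on the circle which equals $\pm1$ near $\pm K\cdot v$, and let $p_v(k)$ be its value at $k\cdot v$. As an operator, $p_v$ is a combination of the powers of $T_v$ with rapidly decaying coefficients. On $\Kk_j^\pm$ one has $p_{v_j}=s$. Given a direction field, let $\theta_v$ be the indicator function of the union of the cells with $v(y)=v$, convolved with a fixed mollifier of radius less than $\frac12$. Then $\sum_v\theta_v=1$, and $\nabla\theta_v$ is bounded and supported on the cells of $\Delta$. The substitute for the spin is
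$$
Q\;=\;\sum_{v\in\Zz}\theta_v\,p_v\;.
$$
Let us show that
\begin{equation}
\label{eq-key}
\int_IdE\;\rho(E)\;\leq\;\pi\;\|P\,[H,Q]\,P\|_1\;.
\end{equation}
The argument is a variant of Rosenblum's lemma, see \cite[Section XI.3]{RS}.

For $v\neq v_j$, the function $\theta_v$ vanishes far out in a cone around $v_j$. Hence $(Q-p_{v_j})e^{-\imath tH_j}\psi\to0$ for $\psi\in\Kk_j^\pm$ and $t\to\pm\infty$. It follows that $e^{\imath tH}Qe^{-\imath tH}$ converges strongly on $\Hh_I$ to $Q^\pm=\Omega^\pm s\,(\Omega^\pm)^*$. Moreover,
$$
(\Omega^+)^*(Q^+-Q^-)\,\Omega^-\;=\;s\,\Ss-\Ss\,s\;.
$$
In a direct integral representation of $H$ on $\Hh_I$, one thus has $\|Q^+(E)-Q^-(E)\|=2\rho(E)$.

Assume that the right side of \eqref{eq-key} is finite. Write $\imath P[H,Q]P=\sum_n\beta_n|a_n\rangle\langle a_n'|$ with unit vectors $a_n,a_n'$ and singular values $\beta_n$. Let $a_n(E)$ and $a_n'(E)$ be the fibres of their projections on $\Hh_I$. For $\phi,\psi\in\Hh_I$ with bounded fibres, the fundamental theorem of calculus and Plancherel's theorem give
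\begin{align*}
\langle\phi|(Q^+-Q^-)\psi\rangle
&\;=\;\sum_n\beta_n\int_\RM dt\;\langle e^{-\imath tH}\phi|a_n\rangle\,\langle a_n'|e^{-\imath tH}\psi\rangle\\
&\;=\;2\pi\sum_n\beta_n\int_IdE\;\langle\phi(E)|a_n(E)\rangle\,\langle a_n'(E)|\psi(E)\rangle\;.
\end{align*}
So $2\rho(E)\leq2\pi\sum_n\beta_n\|a_n(E)\|\,\|a_n'(E)\|$ for almost every $E$. Integration and the Cauchy-Schwarz inequality yield \eqref{eq-key}.

\vspace{.2cm}

To estimate the commutator, set $q_v=p_v-p_{v_1}$. This function vanishes near $\pm K$. Use \eqref{eq-leib}, the identity $\sum_vY_{\theta_v}=0$ and $[H,p_v]=\delta D^*[B,p_v]D$ to obtain
$$
P\,[H,Q]\,P\;=\;\sum_v\,(DP)^*\,Y_{\theta_v}\,Dq_vP\;+\;\delta\sum_v\,(D\theta_vP)^*\,[B,p_v]\,DP\;.
$$
Let $X_v$ be the set of cells meeting the support of $\theta_v$. Then \eqref{eq-rules}, \eqref{eq-dos} and \eqref{eq-key} imply
\begin{equation}
\label{eq-two}
\frac{1}{|I|}\int_IdE\;\rho(E)\;\leq\;C\sum_v\Bigl(\;\sum_{x\in\Delta}N[Dq_vP](x)\;+\;\delta\sum_{x\in X_v}N\bigl[[p_v,B]DP\bigr](x)\Bigr)\;.
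\end{equation}

\step{Step 5: proof of (ii).} Set $w(x)=(1+|x|)^{-8}$, and note that $w*w\leq Cw$. For any smooth $q$,
\begin{equation}
\label{eq-comm}
[q,B]\;=\;\sum_nq_n\,\bigl(B(\cdot+n)-B\bigr)\,T_n\;.
\end{equation}
Telescoping along a monotone lattice path bounds $B(\cdot+n)-B$ on the cell $x$ by $\sum_{|y-x|\leq|n|}\omega(y)$. For $q=p_v$ only multiples of $v$ occur, and one can telescope in steps of $v$. With \eqref{eq-dos} and the rapid decay of the coefficients, this gives
\begin{equation}
\label{eq-commbound}
N\bigl[[q,B]DP\bigr]\;\leq\;C_q\,\delta\;w*\omega\;,\qquad\quad N\bigl[[p_v,B]DP\bigr]\;\leq\;C\,\delta\;w*\omega_v\;.
\end{equation}

Now suppose that $q$ vanishes near $\pm K$. Choose a smooth $q'$ which also vanishes there and satisfies $q'q=q$. By \eqref{eq-symbol}, the kernel of $Dq'H_0^{-1}D^*$ is at most $C_qw$. By \eqref{eq-Z},
$$
DqP\;=\;(Dq'H_0^{-1}D^*)\,\bigl(e\,DqP\,(HP)-\delta\,B\,DqP-\delta\,[q,B]\,DP\bigr)\;.
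$$
Therefore
\begin{equation}
\label{eq-q}
N[DqP]\;\leq\;C_q\,\delta\;w*\Bigl(N[DqP]+N\bigl[[q,B]DP\bigr]\Bigr)\;.
\end{equation}
The left side is bounded by \eqref{eq-dos}. For the finitely many $q_v$ and small $\delta$, it follows from \eqref{eq-iter}, \eqref{eq-commbound} and $w*w\leq Cw$ that
\begin{equation}
\label{eq-qbound}
N[Dq_vP]\;\leq\;C\,\delta^2\;w*\omega\;.
\end{equation}

Inserting \eqref{eq-commbound} and \eqref{eq-qbound} into \eqref{eq-two} gives
$$
\frac{1}{|I|}\int_IdE\;\rho(E)\;\leq\;C\,\delta^2\sum_y\Bigl(\omega(y)\sum_{x\in\Delta}w(x-y)\;+\;\sum_v\omega_v(y)\sum_{x\in X_v}w(x-y)\Bigr)\;.
$$
The sum over $\Delta$ is at most $C(1+\dist(y,\Delta))^{-6}$. In the second term, the direction $v=v(y)$ contributes at most $C\omega_{v(y)}(y)$. If $v\neq v(y)$, every $x\in X_v$ satisfies $|x-y|\geq\dist(y,\Delta)-C$, so the sum over $X_v$ is again at most $C(1+\dist(y,\Delta))^{-6}$. As $\omega_v(y)\leq\sum_{|y'-y|\leq|v|}\omega(y')$, the whole expression is bounded by $C\delta^2\Ll$.

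\step{Step 6: proof of (iii).} The claim is that, for every $n\geq1$ and every smooth $q$ vanishing near $\pm K$,
\begin{equation}
\label{eq-ind}
\sup_x\;N[DqP](x)\;\leq\;C_{n,q}\,\delta^n\;.
\end{equation}
For $n=1$ this follows from \eqref{eq-dos}. Suppose that it holds for $n$, and let $p$ be smooth and constant near each of $\pm K$. Taylor expansion of $\kappa$ in \eqref{eq-comm} shows
$$
[p,B]\;=\;\sum_{1\leq|\alpha|<n}\frac{\partial^\alpha\kappa}{\alpha!}\;M_1\;\bigl((-\imath\partial_k)^\alpha p\bigr)\;+\;\sum_{l\in\ZM^2}r_l\,T_l\;,
$$
with matrix functions $r_l$ satisfying $\sum_l\|r_l\|_\infty\leq C_{n,p}\delta^n$. The derivatives of $p$ vanish near $\pm K$. So \eqref{eq-ind} and \eqref{eq-dos} imply
\begin{equation}
\label{eq-ind2}
\sup_x\;N\bigl[[p,B]DP\bigr](x)\;\leq\;C_{n,p}\,\delta^{n}\;.
\end{equation}
Taking $p=q$ and inserting both bounds into the right side of \eqref{eq-q} gives \eqref{eq-ind} for $n+1$. Hence \eqref{eq-ind} and \eqref{eq-ind2} hold for all $n$.

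Choose the direction field with $v(y)=v_j$ on $\Sigma_j$. By \eqref{eq-ind} and \eqref{eq-ind2}, the cells with $|x|\leq CR$ contribute at most $C_n\delta^nR^2$ to \eqref{eq-two}. Let $|x|>CR$, with $C$ large enough. If $x\in\Delta$, then $x$ has distance at least $c|x|$ from the support of $\omega$. If $x\in X_v$, then it has distance at least $c|x|$ from the support of $\omega_v$. By \eqref{eq-commbound} and \eqref{eq-qbound}, the corresponding terms of \eqref{eq-two} are at most $C|x|^{-6}$. They are also at most $C_n\delta^{2n}$, and hence at most $C_n\delta^n|x|^{-3}$. This is summable over $\ZM^2$, and the theorem is proved. \hfill $\Box$

\vspace{.2cm}

Two remarks on the scope of the argument may be useful. The continuum enters only through the factorization $D^*MD$ and the Leibniz rule. For a tight-binding model of finite range, such as graphene with a staggered potential, one can let $D\psi(x)$ be the list of the values of $\psi$ in a fixed neighbourhood of $x$ and follow the same steps. Furthermore, \eqref{eq-key} does not use the smallness of $\delta$. It only requires that $I$ lie in a gap of both domains, that the wave operators be unitary, and that the functions $p_{v_j}$ separate the channels into valleys. For a medium with a large gap satisfying these conditions, it reduces the estimate of intervalley scattering to the local densities of states at the corners and defects.

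\end{document}
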